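\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Vir}{\operatorname{Vir}}\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sect}[1]{\par\bigskip\centerline{\bf #1}\par\nobreak}
\newcommand{\st}[1]{\par\noindent{\bf #1}.\ }
\newcommand{\qed}{\hfill$\square$\par}
\begin{document}

\centerline{\bf SIMPLE MODULES WITH A FINITE DIMENSIONAL WEIGHT SPACE}
\centerline{\bf OVER THE HIGH RANK VIRASORO ALGEBRAS}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf ABSTRACT.} For every nonzero subgroup $M$ of $\C$, we classify the simple weight modules over $\Vir[M]$ that have one nonzero finite dimensional weight space, and we compute all their weight multiplicities. In particular, we obtain the characters of all simple Harish-Chandra modules over the high rank Virasoro algebras. We also show that Su's dichotomy between the intermediate series and modules of highest weight type holds as soon as a single weight space, possibly zero, is finite dimensional.

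\noindent{\bf KEYWORDS:} High rank Virasoro algebra, weight module, generalized highest weight module, module of the intermediate series, character formula.

\sect{\S1. Introduction}

For a nonzero subgroup $M$ of $\C$, the Lie algebra $\Vir[M]$ has basis $\{L_\mu,c\mid\mu\in M\}$, with $c$ central and
$$[L_\mu,L_\nu]=(\nu-\mu)L_{\mu+\nu}+\frac{\mu^3-\mu}{12}\delta_{\mu,-\nu}c.\eqno(1.1)$$
It is the Virasoro algebra when $M=\Z$, and a high rank Virasoro algebra [13] when $M\cong\Z^n$, $n\ge2$. For $a,b\in\C$, the module $A_{a,b}$ has basis $\{x_\nu\mid\nu\in M\}$, with $c=0$ and
$$L_\mu x_\nu=(a+\nu+\mu b)x_{\mu+\nu}.\eqno(1.2)$$
It is simple unless $a\in M$ and $b\in\{0,1\}$. We write $A'_{a,b}$ for its nontrivial simple subquotient.

\st{Definition 1.1} (1) A {\sl weight module} is a direct sum of eigenspaces $V_\lambda$ of $L_0$. Its {\sl support} is $\supp V=\{\lambda\mid V_\lambda\ne0\}$. It is a {\sl Harish-Chandra module} if every $V_\lambda$ is finite dimensional. The simple modules of the {\sl intermediate series} are the trivial module and the $A'_{a,b}$.

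\noindent(2) A {\sl preorder} on $M$ is a submonoid $P$ with $P\cup(-P)=M$. We put $M_0=P\cap(-P)$ and write $\mu>0$ for $\mu\in P\setminus M_0$. Thus $M/M_0$ is a totally ordered group.

\noindent(3) Let $X$ be a simple module of the intermediate series over $\Vir[M_0]$, or, if $M_0=0$, a one dimensional module over $\C L_0\oplus\C c$. Let $L_\mu X=0$ for $\mu>0$. We denote by $V(P,X)$ the unique simple quotient of the $\Vir[M]$-module induced from $X$. In particular $V(M,X)=X$.\qed

Su [14] proved that a simple Harish-Chandra module over a high rank Virasoro algebra is a module of the intermediate series or a generalized highest weight module, and he left the structure of the latter as an open problem. Billig and Zhao [3] showed that $V(P,A'_{a,b})$ is a Harish-Chandra module when $M/M_0\cong\Z$, with multiplicities at most $(2k+1)!!$ at depth $k$. Lu and Zhao [8] proved that there are no other generalized highest weight modules, and Guo, Lu and Zhao [5] extended this to every $M$. In rank one, Mazorchuk and Zhao [11] weakened the Harish-Chandra hypothesis. We shall use these results in the following form.

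\noindent{\bf(K1)} ([10], [8], [5], [15]) A simple Harish-Chandra module over $\Vir[M]$ belongs to the intermediate series or is some $V(P,X)$ with $M/M_0\cong\Z$. If its multiplicities are bounded, it belongs to the intermediate series.

\noindent{\bf(K2)} ([11]) If a simple weight module over $\Vir[\Z]$ has an infinite dimensional weight space $V_\lambda$, then $\dim V_{\lambda+k}=\infty$ for all $k\in\Z$.

Statement (K2) is false in higher rank, as the Verma modules of [6] show. The first main result says what replaces it.

\st{Theorem 1.2} {\sl Let $M$ be a nonzero subgroup of $\C$, and let $V$ be a simple weight module over $\Vir[M]$ with $\supp V\subset a+M$.

\noindent{\rm(1)} $V$ has a nonzero finite dimensional weight space if and only if $V\cong V(P,X)$ for some $P,X$.

\noindent{\rm(2)} Suppose $M\cong\Z^n$ and $\dim V_\lambda<\infty$ for some $\lambda\in a+M$, where $V_\lambda=0$ is allowed. Then either $V$ belongs to the intermediate series, or some additive map $\ell:\C\to\R$ with $\ell(M)\ne0$ is bounded above on $\supp V$.}

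The second main result gives the multiplicities. Put
$$\sum_{k}\pi(k)q^k=\prod_{i\ge1}(1-q^i)^{-3}=1+3q+9q^2+22q^3+\cdots,\qquad \pi(k)=0\ \text{ for }k<0.$$

\st{Theorem 1.3} {\sl Let $V=V(P,X)$ be nontrivial, with $\supp X\subset a+M_0$, and let $\lambda\in a+M$ satisfy $a-\lambda>0$. Then $\dim V_\lambda=\infty$, unless $M/M_0$ has a least positive element $d+M_0$ and $\lambda\in a-kd+M_0$ for some integer $k\ge1$. In that case:

\noindent{\rm(1)} If $M_0=0$, then $V_\lambda$ is a weight space of the simple highest weight $\Vir[\Z d]$-module with top $X$.

\noindent{\rm(2)} If $M_0\ne0$ and $X=A'_{a,b}$, then
$$\dim V_\lambda=\begin{cases}\pi(k)&\text{if }b\notin\Z,\\[3pt]
\displaystyle\sum_{j\ge0}(-1)^j\,\pi\Big(k-mj-\frac{j(j+1)}2\Big)&\text{if }b\in\Z,\ m=\max(-b,b-1).\end{cases}\eqno(1.3)$$}

The dimensions in case (1) are known from [4]. The weights with $\lambda-a\in P$ need no discussion, since there $V_\lambda=X_\lambda$.

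\st{Remark 1.4} (1) By (K1), formula (1.3) gives the characters of all the generalized highest weight modules of [14] in rank at least two. In \S4 we realize these modules explicitly. The free field construction is the one used for vector fields on a torus by Billig, Molev and Zhang [2] and by Billig and Futorny [1], and its differential is that of the chiral de Rham complex [9]. What is new here is the simplicity of these modules, and of the images of the differential, over the much smaller algebra $\Vir[M]$.

\noindent(2) Theorem 1.2(2) is the analogue for $\Vir[M]$ of a conjecture of Mazorchuk and Zhao [12] on mixed modules over the Witt algebras $W_n$. They obtained the half-space property for non-dense modules that are assumed to contain a generalized highest weight vector. We make no claim about $W_n$. Lemma 2.5 below refines a computation in [11], and the convexity and injectivity arguments of \S5 follow ideas of [8] and [12].\qed

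\sect{\S2. Singular vectors}

Let $V$ be a simple weight module on which $c$ acts as a scalar. The last condition is automatic if $M$ is countable or if $V$ has a nonzero finite dimensional weight space. For $0\ne\mu\in M$, the elements
$$e_k=\mu^{-1}L_{k\mu}\quad(k\ne0),\qquad e_0=\mu^{-1}\Big(L_0-\frac{\mu^2-1}{24}c\Big)$$
and $\mu c$ form a standard basis of a Virasoro algebra $\Vir_\mu$. A nonzero weight vector is {\sl $\mu$-singular} if it is killed by all $e_k$, $k\ge1$. A weight $\lambda$, or a vector of that weight, is {\sl regular} if $(\lambda,c)\ne(0,0)$. A regular $\mu$-singular vector generates a highest weight $\Vir_\mu$-module whose simple quotient is nontrivial.

\st{Lemma 2.1} If a nonzero weight vector $v$ is killed by $L_\alpha$ and $L_\beta$, where $\alpha,\beta,\alpha\pm\beta\ne0$, then $v$ is $(\alpha+\beta)$-singular. Hence $\{0\}\cup\{\mu\mid v\text{ is $\mu$-singular}\}$ is closed under addition.

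\st{Proof} We have $[L_\alpha,L_\beta]=(\beta-\alpha)L_{\alpha+\beta}$ and $[L_\alpha,[L_\beta,L_{\alpha+\beta}]]=2\alpha\beta L_{2\alpha+2\beta}$.\qed

\st{Lemma 2.2} Let $u_0,\dots,u_t$ lie in a nontrivial simple Virasoro module, and suppose $e_{-i}u_j=0$ for all $i>D\ge0$ and all $j$. If $K\ge(t+1)(2D+4)+2$ and $\sum_je_{K+j}u_j=0$, then all $u_j=0$.

\st{Proof} Let $I_k$ be the space of polynomials $f(j)$ with $\sum_jf(j)e_{k+j}u_j=0$. Let $f\in I_k$ and $2D+4\le A<k$. Applying $e_{i-A}e_{-i}$ for $i=D+1,D+2,D+3$ gives
$$(j+k+i)(j+k+A-2i)f\in I_{k-A}.$$
The coefficients of $i^2$ and $i$ show that $f,jf\in I_{k-A}$. Starting from $1\in I_K$, we find that $I_1$ and $I_2$ contain all polynomials of degree at most $t$. So $u_j$ is killed by $e_{j+1}$, $e_{j+2}$ and all $e_{-i}$ with $i>D$. These generate the Virasoro algebra, so $u_j=0$.\qed

\st{Corollary 2.3} For each $s$ there is $k(s)$ such that every nontrivial simple highest or lowest weight Virasoro module has multiplicity at least $s$ at every depth $k\ge k(s)$.

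\st{Proof} If $w$ is a lowest weight vector, then $e_jw\ne0$ for $j\ge2$, since otherwise $w$ would be invariant. By Lemma 2.2 the vectors $e_{k-j}e_jw$, $2\le j\le s+1$, are independent once $k$ exceeds a bound depending only on $s$. The highest weight case is symmetric.\qed

Let $\mathfrak n_\mu$ be the span of the $e_k$, $k\ge1$. We call $\mu$ {\sl tame} if $V$ contains a nonzero weight vector $v$ such that the weight spaces of $U(\mathfrak n_\mu)v$ have dimension at most $1$. For example, $\mu$ is tame if $V$ has a $\mu$-singular vector.

\st{Lemma 2.4} If $\mu$ is tame, no $\Vir_\mu$-subquotient of $V$ is a nontrivial simple lowest weight module. In particular, $V$ has no regular $(-\mu)$-singular vector.

\st{Proof} Suppose $u\in V$ maps to the lowest weight vector of such a subquotient. With $v$ as above, $u$ is a finite sum of terms $Y_1\cdots Y_pv$, where the $Y_i$ are basis elements of $\Vir[M]$ and $p\le r$ for some $r$. Put $s=r+2$. Given $t$, Lemma 2.2 lets us choose $K_1,\dots,K_s>0$ successively so that the $(t+1)^s$ vectors
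$$e_{K_s+j_s}\cdots e_{K_1+j_1}u,\qquad 0\le j_i\le t,\eqno(2.1)$$
are independent.

Now distribute the $s$ operators over $Y_1,\dots,Y_p,v$ by the Leibniz rule. For each distribution, the weight of each of the $p+1$ resulting factors takes at most $st+1$ values. For a given weight, the factor lies in a space of dimension at most $2$. So the vectors (2.1) span a space of dimension $O(t^{r+1})$, with a constant independent of the $K_i$. This is absurd for large $t$.\qed

\st{Lemma 2.5} Suppose $\dim V_\lambda<\infty$ and $\dim V_{\lambda-\mu}=\infty$. Put $h=1+\mu^{-1}(\lambda-(\mu^2-1)c/24)$. If $h\ne2$, then $\mu$ is tame. If $h\notin\{0,1,2\}$, then $V_{\lambda-\mu}$ contains a $\mu$-singular vector.

\st{Proof} Choose $0\ne v\in V_{\lambda-\mu}$ with $e_1v=e_2e_{-1}v=0$. This is possible because both maps take values in $V_\lambda$. Put $w_k=e_{k+1}v$ for $k\ge1$. Then $e_0w_1=hw_1$, $e_{-1}w_1=0$ and $e_1w_k=kw_{k+1}$. By induction, $e_{-1}w_{k+1}=(2h+k-1)w_k$. Hence $v'=e_{-1}v$ satisfies $e_{k+2}v'=(2h-4)w_k$.

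Since $e_2v'=0$, we have $e_2e_{k+2}v'=ke_{k+4}v'$. For $h\ne2$ this gives $e_2w_k=kw_{k+2}$. So $v$ and the $w_k$ span $U(\mathfrak n_\mu)v$, and $\mu$ is tame. Applying $e_{-1}$ to $e_2w_1=w_3$ gives $(2h-2)w_2=0$, and $e_{-1}w_2=2hw_1$. So $w_1=0$ if moreover $h\ne0,1$.\qed

\sect{\S3. The case of a single finite dimensional weight space}

\st{Proposition 3.1} Let $M\cong\Z^n$, and let $V$ be a simple weight module with $\supp V\subset a+M$. Then $\dim V_\lambda<\infty$ cannot hold for exactly one $\lambda\in a+M$.

Suppose the contrary. If $\lambda$ is regular, choose $\mu\neq0$ with $\lambda-(\mu^2-1)c/24\notin\{0,\pm\mu\}$. By Lemma 2.5, $V_{\lambda-\mu}$ contains a $\mu$-singular vector, which is regular, and $-\mu$ is tame. This contradicts Lemma 2.4.

So for the rest of this section $\lambda=c=0$. Lemma 2.5, with $h=1$, shows that every $\mu\ne0$ is tame. Therefore
$$\text{no $\Vir_\mu$-subquotient of $V$ is a nontrivial simple highest or lowest weight module.}\eqno(3.1)$$
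We shall show that $V$ contains a vector generating a module of the intermediate series. For $\xi,x,\nu\in M$ with $\nu\ne0$, define maps $V_\nu\to V_\xi$ by
$$S(\xi,\nu)=\nu^{-1}L_{\xi-\nu},\qquad E(\xi,x,\nu)=\nu^{-1}(L_{\xi-x}L_{x-\nu}-xL_{\xi-\nu}).$$

\st{Lemma 3.2} For $\xi,\nu\ne0$, the map $S(\xi,\nu)$ has finite dimensional kernel and cokernel.

\st{Proof} Let $\xi\ne\nu$. A nonzero vector of $V_\nu$ killed by $L_{\xi-\nu}$ and $L_{-\nu}$ is singular by Lemma 2.1 or, if $\xi=2\nu$, is killed by $L_0$. Both are impossible, so the kernel embeds in $V_0$.

Next consider the graded dual of $V$, with $(L_\mu\varphi)(v)=\varphi(L_{-\mu}v)$. A nonzero $\varphi\in V_\xi^*$ vanishing on $L_{\xi-\nu}V_\nu+L_\xi V_0$ would likewise be $\gamma$-singular for some $\gamma$. The dual of the highest weight module that $\varphi$ generates would be a $\Vir_\gamma$-quotient of $V$, contradicting (3.1). So $V_\xi=L_{\xi-\nu}V_\nu+L_\xi V_0$.\qed

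{\sl In Lemmas 3.3--3.6, all linear maps are taken modulo maps of finite rank, and the outer arguments $\xi,\nu$ of $S$ and $E$ are nonzero.} Then every $S(\xi,\nu)$ is invertible and $S(\nu,\nu)=1$. Also $E(\xi,0,\nu)=0$, and for $x\ne0$,
$$E(\xi,x,\nu)=x\big(S(\xi,x)S(x,\nu)-S(\xi,\nu)\big).$$
The commutation relations say that
$$E(\xi,x,\nu)=E(\xi,\xi+\nu-x,\nu).\eqno(3.2)$$
Taking $x=0$, we get
$$S(\xi,\xi+\nu)S(\xi+\nu,\nu)=S(\xi,\nu)\qquad(\xi+\nu\ne0).\eqno(3.3)$$
These properties are unchanged when all arrows are reversed, and we refer to this symmetry as duality. They are also unchanged when $M$ is rescaled, so we may normalize a given $\mu$ to be $1$.

\st{Lemma 3.3} $E(\xi,x,\nu)=0$ if $\xi,x,\nu\in\Z\mu$.

\st{Proof} Let $\mu=1$. Identify the $V_k$, $k\ne0$, by declaring $S(1,-1)$ and the $S(k+1,k)$, $k\ne0,-1$, to be $1$. By (3.2) with $x=k+1$,
$$(k+2-m)S(m,k)=(k+1)S(m,k+1)-(m-1)S(m-1,k),$$
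where terms with zero coefficient are omitted. Induction on $m-k$ gives $S(m,k)=1$ for $k<0<m$. Then (3.3), with $(\xi,\nu)=(m,k-m)$ or $(m-k,k)$, gives $S(m,k)=1$ for all $k<m$.

So the upward maps compose consistently, and by symmetry so do the downward maps. It remains to check the elementary downward maps. For $\xi=\nu=k$, (3.2) reads
$$(k+1)(S(k,k+1)-1)=(k-1)(S(k-1,k)-1).$$
Starting at $k=\pm1$, we get $S(k,k+1)=1$ for all $k\ne0,-1$. Finally $E(1,-1,1)=E(1,3,1)=0$ gives $S(-1,1)=1$.\qed

From now on we use $S$ to identify all the $V_\nu$ with $\nu$ on one line through $0$. Put
$$Z_\mu=L_{-\mu}L_\mu-L_0(L_0+\mu)=Z_{-\mu}.$$
On $V_\xi$ we have $Z_\mu=\xi E(\xi,\xi+\mu,\xi)$, an expression which is self-dual.

\st{Lemma 3.4} We have $Z_\mu^2=0$. The maps $S(\xi,l\mu)$ and $S(l\mu,\xi)$ are affine functions of $l\in\Z\setminus\{0\}$. Each of their slopes, denoted $s^+(\xi)$ and $s^-(\xi)$ respectively, vanishes if and only if $Z_\mu=0$ on $V_\xi$.

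\st{Proof} By duality it suffices to treat $S(\xi,l\mu)$, and by Lemma 3.3 we may assume $\xi\notin\Q\mu$. Let $\mu=1$, and let $e$ run over $\xi+\Z$. Put $y_l(e)=S(e,l)$ and $t_j(e)=S(e+j,e)$. Identify $V_e$ with $V_{-1}$ by setting $y_{-1}(e)=1$. Then (3.2) gives
$$(l+j)\big(y_{l+j}(e+j)-y_l(e+j)\big)=e\big(t_j(e)y_l(e)-y_l(e+j)\big),\eqno(3.4)$$
where the left side is $0$ if $l+j=0$.

The case $(j,l)=(1,-1)$ gives $t_1=1$. The case $(1,-2)$ shows that $u=e(y_{-2}(e)-1)$ does not depend on $e$. The cases $(-1,-1)$, $(2,-2)$ and $(2,-1)$ then give
$$t_{-1}(e)=1-\frac{2u}{e(e-1)},\qquad t_2(e)=\frac{1+u/(e+2)}{1+u/e},\qquad y_1(e)=\frac{e(e-2)+(4-e)u}{e(e-2+u)}.$$
The denominators are invertible because $y_{-2}$ is. In particular $Z_\mu=-2u$.

The case $(-1,1)$ is $t_{-1}(e)y_1(e)=y_1(e-1)$. After clearing denominators it becomes
$$u^2\big((e-4)u+12-7e\big)=0.$$
This holds for infinitely many $e$, so $u^3=7u^2$ and $u^3=3u^2$. Hence $u^2=0$ and $y_1(e)=1-2u/e$. Induction, using (3.4) with $j=1$ for $l\ge1$ and with $j=-1$ for $l\le-1$, now gives $y_l(e)=1-(l+1)u/e$ for all $l\ne0$.\qed

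\st{Lemma 3.5} For fixed $\mu$, we have $s^+(\xi)s^-(\nu)=0$ for all $\xi,\nu$.

\st{Proof} Put $\Phi(x)=E(\xi,x,\nu)$. By Lemma 3.4, $k\mapsto\Phi(kx)$ is a polynomial of degree at most $3$ without constant term. So $\Phi=\Phi_1+\Phi_2+\Phi_3$, where $\Phi_i(kx)=k^i\Phi_i(x)$ and each $\Phi_i(x)$ is a fixed linear combination of $\Phi(x),\Phi(2x),\Phi(3x)$. Since $\Phi_3(\mu)=\mu s^+(\xi)s^-(\nu)$, it suffices to prove that $\Phi_3=0$.

Write $E(\xi,x,l\nu)=F(x)+lG(x)$. For $i+j\ne0$, (3.2) gives
$$F(x+i\nu)+(i+j)G(x+i\nu)=F(\xi-x+j\nu)+(i+j)G(\xi-x+j\nu).$$
Subtracting these equations for two values of $j$, and varying those values, shows that $G(x+i\nu)$ is affine in $i$. Hence $F(x+i\nu)$ has degree at most $2$ in $i$. So $\Phi$ is a polynomial of degree at most $2$ along every line in direction $\nu$, and by duality also in direction $\xi$.

With $y=\xi+\nu$, it follows that $\varphi_i(t)=\Phi_i(x+ty)$ is a polynomial in $t$. Homogeneity gives $\Phi_i(y-kx)=(-k)^i\varphi_i(-1/k)$ for $k\ne0$. Comparing the coefficients of $k^3$ in $\Phi(kx)=\Phi(y-kx)$, we obtain $\Phi_3(x)=-\Phi_3(x)$.\qed

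\st{Lemma 3.6} For $\mu\ne0$ there is a nonzero map $R$ with target $V_\mu$ such that $E(\xi,x,\mu)R=0$ for all $\xi,x$.

\st{Proof} If all $s^+(\xi)$ vanish, take $R=1$. Otherwise take for $R$ a nonzero $s^-(\nu)$, which exists by Lemma 3.4. Let $\mu=1$. By Lemma 3.5, $R_\xi=S(\xi,l)R$ does not depend on $l$. Hence neither does $\Psi(\xi,x)=E(\xi,x,l)R$, which equals $x(S(\xi,x)R_x-R_\xi)$ for $x\ne0$.

By (3.2), $\Psi(\xi,x)=\Psi(\xi,\xi+l-x)$ for all $l\ne0$. So $\Psi(\xi,x)$ is periodic in $x$ with period $1$, and it vanishes if $x\in\Z$ or $\xi-x\in\Z$. In particular $S(x+j,x)R_x=R_{x+j}$ for $j\in\Z$.

Let $x\notin\Z$, and let $\xi,\xi-j\ne0$. Composing $E(\xi,x+j,x)=E(\xi,\xi-j,x)$ with $R_x$, we get
$$-j\Psi(\xi,x)=L_j\Psi(\xi-j,x)-(\xi-j)\Psi(\xi,x).$$
That is, $L_j\Psi(\xi,x)=(\xi-j)\Psi(\xi+j,x)$ whenever $\xi,\xi+j\ne0$. Using $j=\pm1$ gives $Z_\mu\Psi(\xi,x)=-2\Psi(\xi,x)$. Since $Z_\mu^2=0$, we conclude that $\Psi=0$.\qed

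The next lemma concerns exact equalities again. Let $|\cdot|$ be the $\ell^1$-norm for a $\Z$-basis of $M$.

\st{Lemma 3.7} Let $v\in V_\nu$, and put $w(x,y)=L_xL_yv-(\nu+y)L_{x+y}v$. If $w(x,y)=0$ whenever $|x|+|y|\le N:=20n+|\nu|+18$, then $w(x,y)=0$ for all $x,y\in M$.

\st{Proof} The function $w$ is symmetric and $w(0,y)=0$. Applying $[L_\alpha,L_\beta]$ to $L_\eta v$ gives
$$L_\alpha w(\beta,\eta)-L_\beta w(\alpha,\eta)+(\nu+\eta)\big(w(\alpha,\beta+\eta)-w(\beta,\alpha+\eta)\big)=(\beta-\alpha)w(\alpha+\beta,\eta).\eqno(3.5)$$
We use induction on $|x|+|y|$. Assume $|x|+|y|>N$ and $0<|x|\le|y|$. Put
$$\sigma=x+y,\qquad f(z)=w(z,\sigma-z)=f(\sigma-z),\qquad q(z)=(\nu+z)(\nu+\sigma-2z).$$

Call a triple $(\alpha,\beta,\eta)$ of nonzero elements {\sl admissible} if it has sum $\sigma$ and $|\alpha|+|\beta|+|\eta|\le|x|+|y|$. For such a triple, (3.5) and the inductive hypothesis give $(\nu+\eta)(f(\alpha)-f(\beta))=(\beta-\alpha)f(\eta)$, together with its cyclic permutations. The cross product of the coefficient rows of two of these equations is $(q(\alpha),q(\beta),q(\eta))$. Hence
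$$q(z)f(z')=q(z')f(z)\quad\text{for any two members $z,z'$ of an admissible triple.}\eqno(3.6)$$

Since $|y|>10n$, there is a basis vector or its negative, $\epsilon$, with $|y-i\epsilon|=|y|-i$ for $0\le i\le10$. Choose $j\in\{1,2,3\}$ with $q(j\epsilon)\ne0$. We claim that $f(j\epsilon)=0$. If $|\sigma|\le N-6$, this holds by hypothesis. Otherwise, apply (3.6) to $(j\epsilon,j\epsilon,\sigma-2j\epsilon)$ and $(j\epsilon,2j\epsilon,\sigma-3j\epsilon)$. Since $f(2j\epsilon)=f(\sigma-2j\epsilon)$, we get
$$0=\big(q(2j\epsilon)-q(\sigma-2j\epsilon)\big)f(j\epsilon)=(\sigma+\nu)(\sigma-4j\epsilon)f(j\epsilon),$$
and the scalar factor is nonzero because $|\sigma|>|\nu|+12$. This proves the claim. Now (3.6) for $(x,j\epsilon,y-j\epsilon)$ gives $f(x)=0$.\qed

\st{Proof of Proposition 3.1} Fix $\nu\ne0$. By Lemma 3.6 there is a linear map $R$ of infinite rank into $V_\nu$ such that every $E(\xi,x,\nu)R$ has finite rank. (For $\xi=0$ this is automatic.) Hence any finitely many of the $E(\xi,x,\nu)$ kill a common nonzero vector of $V_\nu$. Since $w(x,y)=\nu E(\nu+x+y,\nu+y,\nu)v$, some $v\ne0$ satisfies the hypothesis of Lemma 3.7. The vectors $L_yv$, $y\in M$, then span a nonzero submodule whose weight spaces have dimension at most $1$. It must be $V$, a contradiction.\qed

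\sect{\S4. Fock modules}

In this section $M=M_0\oplus\Z d$ with $M_0\ne0$. Let $\deg:M\to\Z$ be the projection with $\deg d=1$, and let $P=\{\mu\mid\deg\mu\ge0\}$.

Let $\mathcal R=\C[x_k,p_k,y_k\mid k\ge1]$, graded by giving $x_k,p_k,y_k$ {\sl level} $k$. With formal symbols $q^\lambda$, put
$$F(a,b)=\bigoplus_{k\ge0}\ \bigoplus_{\lambda\in a-kd+M_0}\mathcal R_k\,q^\lambda.$$
For $k\ge1$, define operators
$$\beta_{-k}=p_k,\quad\beta_k=\partial_{x_k},\quad J_{-k}=y_k,\quad J_k=k\partial_{y_k}.$$
Let $J_0=b$, and let $\beta_0$ act on $\mathcal Rq^\lambda$ as $\lambda$. Write $\beta(z)=\sum\beta_kz^{-k}$ and $J(z)=\sum J_kz^{-k}$, and put
$$\Gamma_\mu(z)=q^\mu\exp\Big(\mu\sum_{k\ge1}x_kz^k\Big)\exp\Big(-\mu\sum_{k\ge1}z^{-k}\partial_{p_k}\Big),$$
so that $[\beta_k,\Gamma_\mu(z)]=\mu z^k\Gamma_\mu(z)$. Let $c$ act as $0$, and let $L_\mu$ act as the coefficient of $z^{-\deg\mu}$ in
$$L_\mu(z)=\beta_{<0}(z)\Gamma_\mu(z)+\Gamma_\mu(z)\beta_{\ge0}(z)+\mu\Gamma_\mu(z)J(z).\eqno(4.1)$$

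For integral $b$ we also use fermions. Let $\Lambda$ be the Fock space of operators $\psi_k,\psi_k^*$ with $\{\psi_k,\psi_l^*\}=\delta_{k,-l}$, whose vacuum is killed by $\psi_k$, $k\ge1$, and $\psi_k^*$, $k\ge0$. Put $J(z)=\psi_{\le0}(z)\psi^*(z)-\psi^*(z)\psi_{>0}(z)$, with fields expanded in $z^{-k}$ as above. The boson--fermion correspondence [7] identifies the eigenspace $J_0=b$ of $\Lambda$ with $\C[y_k\mid k\ge1]$. Its lowest energy is $b(b-1)/2$. So the space
$$\bigoplus_{b\in\Z}F\big(a-\tfrac{b(b-1)}2d,\ b\big)\eqno(4.2)$$
carries the operator $Q=\sum_k\beta_{-k}\psi_k$. It raises $b$ by $1$, and it preserves the weight and the energy, which equals the level plus $b(b-1)/2$.

\st{Lemma 4.1} (1) $F(a,b)$ is a $\Vir[M]$-module whose level $0$ part is the $\Vir[M_0]$-module $A_{a,b}$.

\noindent(2) $Q$ is a homomorphism with $Q^2=0$, and the complex (4.2) is exact in positive energy.

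\noindent(3) The graded dual of $F(a,b)$, with $(L_\mu\varphi)(v)=\varphi(L_{-\mu}v)$, is $F(a,1-b)$.

\st{Proof} On (4.2), put $B_\mu(z)=\Gamma_\mu(z)\psi^*(z)$, and let $B_\mu$ be its coefficient of $z^{-\deg\mu}$. The defining relations give $Q^2=0$, $L_\mu(z)=\{Q,B_\mu(z)\}$ and
$$[L_\mu(z),B_\nu(w)]=(\nu-\mu)\sum_{k\in\Z}(w/z)^kB_{\mu+\nu}(w).$$
Here the term $\nu$ comes from $[\beta,\Gamma_\nu]$ and the term $-\mu$ from $[J,\psi^*]$. Hence $[Q,L_\mu]=0$ and
$$[L_\mu,L_\nu]=\{Q,[L_\mu,B_\nu]\}=(\nu-\mu)L_{\mu+\nu}.$$
This proves the commutation relations for $b\in\Z$, and therefore for all $b$, since they are polynomial in $b$. The action on level $0$ is read off from (4.1). The anticommutator of $Q$ with $\sum_{k\ge1}k(\partial_{p_k}\psi^*_{-k}+x_k\psi_k^*)$ is the energy operator, which gives exactness.

For (3), use the nondegenerate pairing under which the $q^\lambda$ are orthonormal and $x_k,p_k,y_k$ have adjoints $\partial_{p_k},\partial_{x_k},-k\partial_{y_k}$. The adjoint of $\Gamma_\mu(z)$ is $\Gamma_{-\mu}(z^{-1})$. Moving $\beta_0$ to the right, we find that the adjoint of (4.1) is $L_{-\mu}(z^{-1})$ with $b$ replaced by $1-b$.\qed

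\st{Lemma 4.2} If a nonzero weight vector of level $N\ge1$ in $F(a,b)$ is killed by all $L_\mu$ with $\deg\mu>0$, then $N=1-b$.

\st{Proof} Let the vector be $gq^\lambda$. For $k\ge1$, the coefficient of $z^{-k}$ in $q^{-\mu}L_\mu(z)gq^\lambda$ is polynomial in $\mu$ and vanishes on the infinite set $kd+M_0$. So it vanishes for all $\mu\in\C$. Taking $\mu=0$ shows that $g$ does not involve the $x_k$.

Put $p(z)=\sum_{k\ge1}p_kz^k$ and $y(z)=\sum_{k\ge1}y_kz^k$. Cancel the invertible power series $\exp(\mu\sum x_kz^k)$, and take the terms of top total degree in $\mu$ and the $p_k$. If $g_r$ is the component of $g$ of top degree $r$ in the $p_k$, we find that
$$\big(p(z)+\mu J(z)\big)\,g_r(p_k-\mu z^{-k},\,y_k)\quad\text{has no negative powers of }z.\eqno(4.3)$$
The coefficient of $\mu$ gives $k\partial_{y_k}g_r=\sum_{i\ge1}p_i\partial_{p_{i+k}}g_r$. So $g_r$ is determined by its value at $y=0$. In particular $r\ge1$, and
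$$g_r=f\big(p(t_1)\cdots p(t_r)H\big),\qquad H=\exp\Big(\sum_{k\ge1}\frac{y_k}k(t_1^k+\cdots+t_r^k)\Big).$$
Here $f$ is a nonzero linear functional on the symmetric polynomials of degree $N$ divisible by $T=t_1\cdots t_r$, extended by zero to the other degrees.

The substitution in (4.3) replaces $p(t_i)$ by $p(t_i)-\mu t_i/(z-t_i)$, and $J_{>0}(z)$ multiplies $H$ by $\sum_it_i/(z-t_i)$. All fractions are expanded in powers of $t_i/z$. So the coefficient of $\mu^{r+1}$ in (4.3) is, up to sign,
$$f\Big(TH\Big(y(z)+b+\sum_i\frac{t_i}{z-t_i}\Big)\prod_i\frac1{z-t_i}\Big).$$
Its coefficient of $z^{-k}$ is found by summing the residues at the points $z=t_i$ after multiplying by $z^{k-1}$. Since $t_i\partial_{t_i}H=y(t_i)H$, we get
$$f\Big(T\sum_i\frac{(t_i\partial_{t_i}+b-r+1)(t_i^{k-1}H)}{\prod_{j\ne i}(t_i-t_j)}\Big)=0\qquad(k\ge1).\eqno(4.4)$$

The coefficients of $H$, as a series in the $y_k$, span the symmetric polynomials. So in (4.4) we may replace $t_1^{k-1}H$ by any polynomial $G$ symmetric in $t_2,\dots,t_r$, and $t_i^{k-1}H$ by the image of $G$ under $t_1\leftrightarrow t_i$. Let $n_1,\dots,n_r\ge0$ be distinct, and take
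$$G=t_1^{n_1}\det(t_i^{n_j})_{i,j\ge2}\Big/\prod_{2\le i<j}(t_i-t_j).$$
Laplace expansion gives
$$(n_1+b-r+1)\,f(Ts)=0,\qquad s=\det(t_i^{n_j})\Big/\prod_{i<j}(t_i-t_j).$$
If $r\ge2$, we may interchange $n_1$ and $n_2$, so $f(Ts)=0$ for every Schur polynomial $s$. Then $f=0$, a contradiction. Hence $r=1$, and $n_1=N-1$ gives $N-1+b=0$.\qed

\st{Proposition 4.3} If $b\notin\Z$, then $V(P,A'_{a,b})\cong F(a,b)$. If $b\in\Z$ and $b\le0$, then $V(P,A'_{a,b})\cong QF(a,b)$. If $b\in\Z$ and $b\ge1$, then $V(P,A'_{a,b})$ is the graded dual of $V(P,A'_{a,1-b})$. In all cases (1.3) holds.

\st{Proof} By Lemmas 4.1(3) and 4.2, $F(a,b)$ is generated by its level $0$ part unless $b$ is a positive integer. The lowest level of any nonzero submodule is killed by all $L_\mu$ with $\deg\mu>0$. For $b\notin\Z$, every nonzero submodule therefore meets the simple $\Vir[M_0]$-module $A_{a,b}$, by Lemma 4.2. So $F(a,b)$ is simple.

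Let $b\le0$ be an integer, and put $Y=QF(a,b)\subset F(a-bd,b+1)$. Let $Y_0$ be the image of level $0$. It generates $Y$, and it lies in level $-b$, the lowest level of $Y$. If $b<0$, then $Q$ is injective on level $0$ by exactness, since the preceding term of (4.2) has no vectors of that energy. If $b=0$, then $Q$ acts on level $0$ as $\beta_0\psi_0$. In both cases $Y_0\cong A'_{a,b}$.

By Lemma 4.2, applied with $b+1$, every nonzero submodule of $Y$ meets $Y_0$. Hence $Y\cong V(P,A'_{a,b})$. The lowest energy of the term with index $b-j$ exceeds that of the term with index $b$ by $-bj+j(j+1)/2$. Exactness therefore gives (1.3).

The last case follows because the dual of $A'_{a,1-b}$ is $A'_{a,b}$.\qed

\sect{\S5. Proofs of Theorems 1.2 and 1.3}

For $V=V(P,X)$ and $\lambda\in a+M$, define the {\sl depth} of $\lambda$ as the supremum of the lengths $m$ of chains $\lambda=\kappa_0<\kappa_1<\dots<\kappa_m$ in $a+M$ with $\kappa_m\in a+M_0$. Here $\supp X\subset a+M_0$.

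\st{Lemma 5.1} If $V=V(P,X)$ is nontrivial and $\lambda$ has depth at least $2k(s)$, then $\dim V_\lambda\ge s$.

\st{Proof} Put $k=k(s)$. Take a chain of length at least $2k$ ending in a regular weight $\kappa$ of $X$, and let $\mu>0$ be its smallest step. Then $\alpha=\kappa-\lambda-k\mu$ satisfies $\alpha-k\mu\in P$. A nonzero vector of $X_\kappa$ generates a highest weight $\Vir_\mu$-module $W$ with nontrivial simple quotient.

Suppose $u\in W_{\kappa-k\mu}$ and $L_{-\alpha}u=0$. For $j\ge1$ we have $L_{\alpha+j\mu}u=0$, because its weight lies above $X$. Taking commutators gives $L_{j\mu}u=0$. So $u$ lies in the maximal proper submodule of $W$. By Corollary 2.3, the map $L_{-\alpha}:W_{\kappa-k\mu}\to V_\lambda$ has rank at least $s$.\qed

\st{Proof of Theorem 1.3} If $\lambda$ has infinite depth, apply Lemma 5.1. If it has finite depth $k\ge1$, then $M/M_0$ has a least positive element $d+M_0$, and $\lambda\in a-kd+M_0$. Put $M_1=M_0\oplus\Z d$. The sum of the $V_\kappa$ with $\kappa\in a+M_1$ is killed by all $L_\mu$ with $\mu>0$, $\mu\notin M_1$. By the PBW theorem it is a simple $\Vir[M_1]$-module, so it is $V(P\cap M_1,X)$. Now (1) is clear, and (2) is Proposition 4.3.\qed

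\st{Lemma 5.2} Let $M\cong\Z^n$ with $n\ge2$. Let $V$ be a simple weight module with $\supp V\subset a+M$ which is not a Harish-Chandra module. Suppose that $\mathcal F=\{\lambda\in a+M\mid\dim V_\lambda<\infty\}$ is nonempty. Then some additive $\ell:\C\to\R$ with $\ell(M)\ne0$ is bounded above on $\supp V$.

\st{Proof} Let $\Sigma$ denote either $\mathcal F$ or $\mathcal F_0=(a+M)\setminus\supp V$. If $\nu\in(a+M)\setminus\Sigma$, then any finitely many of the $L_{\kappa-\nu}$, $\kappa\in\Sigma$, kill a common nonzero vector of $V_\nu$. We claim that, for $\nu,\nu'\in a+M$,
$$\lambda\ne\lambda'\text{ in }\Sigma,\quad\nu\ne\nu',\quad\nu+\nu'=\lambda+\lambda'\quad\Longrightarrow\quad\nu\in\Sigma\ \text{ or }\ \nu'\in\Sigma.\eqno(5.1)$$
Otherwise Lemma 2.1 gives a $(\nu'-\nu)$-singular vector in $V_\nu$ and a $(\nu-\nu')$-singular vector in $V_{\nu'}$. One of them is regular, which contradicts Lemma 2.4.

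Some regular $\nu\in a+M$ lies outside $\mathcal F$. Indeed, otherwise $V_0$ is the only infinite dimensional weight space, and some nonzero vector in it is killed by a finite generating set of $\Vir[M]$. By Proposition 3.1, $\mathcal F$ has at least two elements.

Consider the elements $\kappa+\kappa'-2\nu$, for $\kappa\ne\kappa'$ in $\mathcal F$. They lie in a closed half-space of $M\otimes\R$. For if not, finitely many nonzero ones $\gamma_1,\gamma_2,\dots$ satisfy a linear relation with positive integer coefficients. By Lemma 2.1, some vector of $V_\nu$ is singular for all the $\gamma_i$, hence for both $\gamma_1$ and $-\gamma_1$. This is impossible, as $\nu$ is regular.

Thus some additive $\ell$ with $\ell(M)\ne0$ is bounded below on $\mathcal F$. By (5.1), there is a constant $C$ such that, for $\kappa\in a+M$,
$$\ell(\kappa)<-C\ \Rightarrow\ \kappa\notin\mathcal F,\qquad\quad\ell(\kappa)>C\ \Rightarrow\ \kappa\in\mathcal F.\eqno(5.2)$$

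Let $b_1,\dots,b_n$ be a basis of $M$, and choose $\beta\in M$ with $\ell(\beta)$ large. By (5.2), some nonzero $v\in V_\nu$ is killed by $L_\beta$ and all $L_{\beta\pm b_i}$. Put $\gamma=2\beta$. By Lemma 2.1, $v$ is singular for $\gamma$ and all $\gamma\pm b_i$. Hence, for each $\eta\in M$, we have $L_{k\gamma+\eta}v=0$ for all large $k$. Since $v$ generates $V$, every vector of $V$ is killed by $L_{k\gamma}$ for all large $k$.

Let $\kappa\in a+M$ with $\ell(\kappa)>C$, and suppose that $\kappa+k\gamma\in\supp V$ with $k$ large. Take a simple $\Vir_\gamma$-subquotient of $V$ having this weight. It is nontrivial, and it has a nonzero finite dimensional weight space. By (K1), (K2) and the preceding paragraph, it is a highest weight module. Since $\dim V_\kappa<\infty$, Corollary 2.3 bounds $k$.

So $\mathcal F_0$ is infinite, and it is contained in $\mathcal F$. By (5.1) for $\Sigma=\mathcal F_0$, together with (5.2), it contains every $\kappa\in a+M$ with $\ell(\kappa)$ large enough.\qed

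\st{Proof of Theorem 1.2} Part (2) follows from (K1), (K2) and Lemma 5.2. In part (1), the condition is sufficient because the weight spaces of $X$ are weight spaces of $V(P,X)$. For the converse, suppose $0<\dim V_\lambda<\infty$.

\noindent{\sl Case 1: $M\cong\Z^n$.} We use induction on $n$. By (K1) and (K2), we may assume that $n\ge2$ and that $V$ is not a Harish-Chandra module. Take $\ell$ from Lemma 5.2, and put $s=\sup\ell(\supp V)$. We claim that
$$L_\alpha\text{ is injective on }V\text{ whenever }\ell(\alpha)<0.\eqno(5.3)$$
Indeed, let $L_\alpha v=0$ and $\eta\in M\setminus\Q\alpha$. For large $k$ we have $L_{\eta-k\alpha}v=0$, and $(\operatorname{ad}L_\alpha)^kL_{\eta-k\alpha}$ is a nonzero multiple of $L_\eta$. These $L_\eta$ generate $\Vir[M]$, so $v=0$.

Suppose that $\ell(M)$ is dense in $\R$ and $\ell(\lambda)<s$. By (5.3), every $\kappa\in a+M$ with $\ell(\kappa)<s$ is a weight. Choose $\mu\in M\setminus\Q\lambda$ with $\ell(\mu)>0$ small. The highest weight $\lambda+k\mu$ of $V$ on $\lambda+\Z\mu$ is nonzero, and $k\to\infty$ as $\ell(\mu)\to0$. Corollary 2.3 then gives $\dim V_\lambda=\infty$, a contradiction.

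So either $\ell(\lambda)=s$ or $\ell(M)$ is discrete. In both cases $Y=\bigoplus_{\ell(\kappa)=s}V_\kappa$ is nonzero, and it has a nonzero finite dimensional weight space, by (5.3) in the second case. By the PBW theorem, $Y$ is a simple module over $\Vir[M_1]$, where $M_1=M\cap\ker\ell$. By induction $Y\cong V(P_1,X)$. (If $M_1=0$, then $Y=X$ is one dimensional and $P_1=0$.) Hence $V\cong V(P,X)$ with $P=P_1\cup\{\mu\in M\mid\ell(\mu)>0\}$.

\noindent{\sl Case 2: $M$ arbitrary.} We may assume that $V$ is nontrivial. As in [5], we pass to finitely generated subgroups $M'\subset M$. For all large $M'$, the finite dimensional space $V_\lambda$ is simple over the weight zero part of $U'=U(\Vir[M'])$. Let $V(M')$ be the simple quotient of $U'V_\lambda$ with $V(M')_\lambda=V_\lambda$. Then $\dim V(M')_\kappa$ is the rank of the natural map
$$U'_{\kappa-\lambda}V_\lambda\longrightarrow\operatorname{Hom}(U'_{\lambda-\kappa},V_\lambda).$$
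So it is nondecreasing in $M'$, with supremum $\dim V_\kappa$. In particular $V(M')$ is nontrivial for large $M'$.

By Case 1, $V(M')\cong V(P',X')$. By Lemma 5.1, the depth of $\lambda$ in $V(M')$ is at most some $m_0$ independent of $M'$. Together with Theorem 1.3 and Lemma 5.1, this shows that for $\mu\in M'$,
$$\mu\in P'\iff\lambda-k\mu\in\supp V(M')\text{ for all large }k.$$
Hence $P'$ increases with $M'$, and $P=\bigcup P'$ is a preorder on $M$. An element that is strictly positive for $P$ is strictly positive for all large $P'$.

It follows that every chain $\lambda=\kappa_0<\dots<\kappa_m$ in $\supp V$ has $m\le m_0$. Take a longest one, and put $X=\bigoplus_{\mu\in M_0}V_{\kappa_m+\mu}$. It is killed by all $L_\mu$ with $\mu>0$, so it is a simple $\Vir[M_0]$-module. Each weight of $X$ has depth at most $m_0$ in $V(M')$ for large $M'$. By Theorem 1.3, its multiplicity is at most $\pi(m_0)$. By (K1), $X$ belongs to the intermediate series, or is one dimensional if $M_0=0$. Thus $V\cong V(P,X)$.\qed

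\sect{References}
\begin{list}{}{\leftmargin 2.4em \labelwidth 2em \itemsep 0pt \parsep 2pt}
\item[{[1]}] Y. Billig and V. Futorny, ``Representations of Lie algebra of vector fields on a torus and chiral de Rham complex,'' arXiv:1108.6092.
\item[{[2]}] Y. Billig, A. Molev and R. Zhang, ``Differential equations in vertex algebras and simple modules for the Lie algebra of vector fields on a torus,'' arXiv:0707.0659.
\item[{[3]}] Y. Billig and K. Zhao, ``Weight modules over exp-polynomial Lie algebras,'' {\sl J. Pure Appl. Algebra} {\bf191} (2004), 23--42.
\item[{[4]}] B. L. Feigin and D. B. Fuchs, ``Verma modules over the Virasoro algebra,'' {\sl Lecture Notes in Math.} {\bf1060}, 230--245, Springer, 1984.
\item[{[5]}] X. Guo, R. Lu and K. Zhao, ``Classification of irreducible Harish-Chandra modules over generalized Virasoro algebras,'' arXiv:math/0607614.
\item[{[6]}] J. Hu, X. Wang and K. Zhao, ``Verma modules over generalized Virasoro algebras $\Vir[G]$,'' {\sl J. Pure Appl. Algebra} {\bf177} (2003), 61--69.
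\item[{[7]}] V. G. Kac and A. K. Raina, {\sl Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras}, World Scientific, 1987.
\item[{[8]}] R. Lu and K. Zhao, ``Classification of irreducible weight modules over higher rank Virasoro algebras,'' {\sl Adv. Math.} {\bf206} (2006), 630--656.
\item[{[9]}] F. Malikov, V. Schechtman and A. Vaintrob, ``Chiral de Rham complex,'' {\sl Comm. Math. Phys.} {\bf204} (1999), 439--473.
\item[{[10]}] O. Mathieu, ``Classification of Harish-Chandra modules over the Virasoro Lie algebra,'' {\sl Invent. Math.} {\bf107} (1992), 225--234.
\item[{[11]}] V. Mazorchuk and K. Zhao, ``Classification of simple weight Virasoro modules with a finite-dimensional weight space,'' {\sl J. Algebra} {\bf307} (2007), 209--214.
\item[{[12]}] V. Mazorchuk and K. Zhao, ``Supports of weight modules over Witt algebras,'' arXiv:0906.0947.
\item[{[13]}] J. Patera and H. Zassenhaus, ``The higher rank Virasoro algebras,'' {\sl Comm. Math. Phys.} {\bf136} (1991), 1--14.
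\item[{[14]}] Y. Su, ``Classification of simple Harish-Chandra modules over the high rank Virasoro algebras,'' arXiv:math/9906116.
\item[{[15]}] Y. Su and K. Zhao, ``Generalized Virasoro and super-Virasoro algebras and modules of the intermediate series,'' {\sl J. Algebra} {\bf252} (2002), 1--19.
\end{list}
\end{document}
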